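\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem*{thm1}{Theorem~1}
\newtheorem*{thm2}{Theorem~2}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\op}{\text{op}}
\newcommand{\ov}{\overline}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\si{\sigma}
\def\alv{{\alpha^\vee}}
\def\bev{{\beta^\vee}}
\def\gav{{\gamma^\vee}}
\def\siv{{\sigma^\vee}}
\def\Wh{\widehat W}
\def\noin{\noindent}

\begin{document}

\title{Curve neighborhoods of Kac-Moody Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

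\begin{abstract}
  Buch and Mihalcea gave a greedy formula for the curve neighborhoods
  of Schubert varieties in finite dimensional flag varieties.  We
  extend their theorem to every Kac-Moody flag variety $G/P$.  In every
  degree, the curve neighborhood of a Schubert variety of finite
  codimension is a single Schubert variety, which is found by steepest
  descent along torus-stable curves.  This also determines the Schubert
  cells in all curve neighborhoods of finite dimensional Schubert
  varieties.  For the latter we show that the original formula holds on
  $G/B$ in all degrees up to $d$ if and only if no positive imaginary
  coroot lies below $d$.  The proofs are independent of type.
\end{abstract}

\maketitle

\section{Introduction}

Let $X = G/P$ be the flag variety of a complex Kac-Moody group $G$ and
a standard parabolic subgroup $P$.  The generalized Cartan matrix may
be indefinite or non-symmetrizable, and $P$ need not have finite type.
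For a subset $\Omega \subset X$ and an effective degree $d \in
H_2(X)$, the {\em curve neighborhood\/} $\Gamma_d(\Omega)$ is the set
swept out by the connected, possibly reducible, rational curves of
degree $d$ that have a point in $\Omega$.

When $G$ has finite dimension, Buch, Chaput, Mihalcea, and Perrin
\cite{BCMP} proved that curve neighborhoods of Schubert varieties are
Schubert varieties.  The main theorem of Buch and Mihalcea \cite{BM}
computes them by the recursion
\begin{equation}\label{eqn:bm}
  \Gamma_d(X(w)) = \Gamma_{d-\alv}(X(w \cdot s_\al)) \,.
\end{equation}
Here $w \cdot s_\al$ is a Hecke product, and $\al$ is any {\em maximal
  root\/} of $d > 0$, that is, a maximal element among the positive
roots with $\alv \leq d$.

Beyond finite type, the literature has concentrated on finite
dimensional Schubert varieties in affine flag manifolds.  Mare and
Mihalcea \cite{MM} introduced their curve neighborhoods and treated the
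small degrees needed for quantum Chevalley operators.  Arbitrary
degrees were handled by Mihalcea and Norton \cite{MN} in type
$A_1^{(1)}$ and by Aslan \cite{Aslan} in type $A_{n-1}^{(1)}$.  These
papers show that (\ref{eqn:bm}) breaks down.  In type $A_{n-1}^{(1)}$
the neighborhood of a point has $n(n-1)$ components when $d$ is an
imaginary coroot.

However, a Kac-Moody flag variety has two families of Schubert
varieties.  Let $T \subset B \subset P$ be the standard torus and Borel
subgroup, $B^\op$ the opposite Borel subgroup, and $W$ the Weyl group.
Then $X(w) = \ov{B w.P}$ has finite dimension, while $Y(w) = \ov{B^\op
  w.P}$ has finite codimension.  In finite type the two families are
translates of each other, so (\ref{eqn:bm}) can be read as a theorem
about either.  We show that the theorem survives for the second family,
in all types and all degrees, once the maximal root is replaced by a
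root that depends on $w$.

Let $R^+$ be the set of positive real roots, and put
\[
A(w,d) = \{ \al \in R^+ \mid w\al < 0 \text{ and } \alv \leq d
\text{ in } H_2(X) \} \,.
\]
We call $\al \in A(w,d)$ a {\em steepest root\/} for $(w,d)$ if no $\be
\in A(w,d)$ satisfies $w\be < w\al$ in the usual order on roots.
Geometrically, $-w\al$ is the tangent weight at $w.P$ of the $T$-stable
curve of degree $\alv$ from $w.P$ to $w s_\al.P$.

\begin{thm1}
  Let $X = G/P$ be any Kac-Moody flag variety, $w \in W$, and $0 \leq d
  \in H_2(X)$.  Then $\Gamma_d(Y(w))$ is a Schubert variety
  $Y(w(-d))$.  It is equal to $Y(w)$ if $A(w,d)$ is empty.  Otherwise,
  for every steepest root $\al$ for $(w,d)$ we have
  \[
  \Gamma_d(Y(w)) = \Gamma_{d-\alv}(Y(w s_\al)) \,.
  \]
\end{thm1}

The recursion stops after at most $\ell(w)$ steps, each of which
inspects at most $\ell(w)$ roots.  If $W$ is finite and $w$ is its
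longest element, then the steepest roots are the maximal roots.  In
infinite types it can happen that no maximal root gives the right
answer, see Example~\ref{ex:A3}.

Theorem~1 also controls the finite dimensional Schubert varieties.  Call
an effective degree $d \in H_2(G/B)$ {\em subcritical\/} if no positive
imaginary coroot $e$ satisfies $e \leq d$.

\begin{thm2}\mbox{}

  \noin{\rm(a)} In any Kac-Moody flag variety, $\Gamma_d(X(w))$ is the
  union of the Schubert varieties $X(v)$ for which $v(-d) W_P \leq w
  W_P$.\smallskip

  \noin{\rm(b)} Let $X = G/B$.  If $d$ is subcritical, then
  {\rm(\ref{eqn:bm})} holds for all $w$ and all positive degrees $e
  \leq d$.  If $d$ is not subcritical, then $\Gamma_e(X(1))$ is
  reducible for some $0 < e \leq d$.
\end{thm2}

In finite type every degree is subcritical, and we recover
(\ref{eqn:bm}) for all $P$ without the case checks of \cite[\S 4]{BM}.
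For other degrees we obtain a membership test for $\Gamma_d(X(w))$, and
on $G/B$ a normal form for its cells, but not a closed list of its
components.  There are obstacles to a simple answer of that kind.  We
show that the components can have different dimensions, and that
computing $\dim \Gamma_d(X(1))$ from the Dynkin diagram is NP-hard.

Our proof sorts paths in the quantum Bruhat graph by modifying two
consecutive edges at a time.  This idea is due to Brenti, Fomin, and
Postnikov \cite{BFP, Postnikov} for finite Weyl groups.  In infinite
types the required switches of edges need not exist, as observed by
Welch (see \cite[\S 2]{Dean}).  We avoid this problem by sorting edges
according to their tangent weights $-w\al$ in place of their labels
$\al$.  Since $W$ preserves the positive imaginary roots, a pair of
downward edges that cannot be modified is then already in the right
order (Lemma~\ref{lem:two}).  The other main ingredient is an exchange
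property (Lemma~\ref{lem:exchange}), which comes from a quadratic form
on the support of a single root.

Section~\ref{sec:schub} reduces the problem to $T$-fixed points, and
Section~\ref{sec:signed} sets up notation that covers both families of
Schubert varieties.  Section~\ref{sec:comb} constructs $w(-d)$ and
contains the core of the argument.  Theorems 1 and 2(a) are deduced in
Section~\ref{sec:nbhd}.  Section~\ref{sec:criteria} proves Theorem~2(b)
and the statements about dimensions.

\section{Schubert varieties}\label{sec:schub}

We use \cite{Kac} and \cite{Kumar} as general references.  Let $\Delta$
be the set of simple roots and $R$ the set of real roots.  The coroots
$\alv$ for $\al \in R$ are the real roots of the dual Kac-Moody algebra,
whose imaginary roots we call imaginary coroots.  The lattices
$\Z\Delta$ and $\Z\Delta^\vee$ are ordered by comparing coefficients,
and $|d|$ denotes the sum of the coefficients of $d \in \Z\Delta^\vee$.
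We need the following facts, together with their duals; see
\cite[Lemma~1.1.10]{Bardy} and \cite[Props.~5.1, 5.2, Lemma~5.3]{Kac}.
\smallskip

\noin(R1) For $\al,\be \in R$ we have $\al > 0$ if and only if $\alv >
0$, and the integers $\pair{\al}{\bev}$ and $\pair{\be}{\alv}$ have the
same sign.\smallskip

\noin(R2) If $\al,\be \in R^+$ and $\pair{\al}{\bev} < 0$, then
$\al+\be$ is a real or imaginary root.\smallskip

\noin(R3) The group $W$ permutes the positive imaginary roots.\smallskip

\noin(R4) If $0 < e \in \Z\Delta^\vee$ has connected support and is {\em
  antidominant}, meaning that $\pair{\si}{e} \leq 0$ for all $\si \in
\Delta$, then $e$ is an imaginary coroot.\smallskip

A minimal positive imaginary coroot is antidominant by (R3).  The
restriction of a positive antidominant degree to a connected component
of its support is again antidominant.  Therefore
\begin{equation}\label{eqn:subcrit}
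  \text{$d$ is subcritical} \iff
  \text{no $e$ with $0 < e \leq d$ is antidominant.}
\end{equation}

The subgroup $P$ corresponds to a subset $\Delta_P \subset \Delta$, with
Weyl group $W_P$.  The ind-variety $X$ is the union of the projective
varieties $X(z)$.  Its $T$-fixed points are the points $v.P$, and each
orbit of $B$ or $B^\op$ contains exactly one of them.  The variety
$X(w)$ is the union of the orbits $B v.P$ with $v W_P \leq w W_P$ in the
Bruhat order, and $Y(w)$ is the union of the orbits $B^\op v.P$ with $v
W_P \geq w W_P$ \cite[\S 6.2, \S 7.1]{Kumar}.

We identify $H_2(X)$ with $\Z\Delta^\vee/\Z\Delta_P^\vee$.  The
irreducible $T$-stable curves through $1.P$ are smooth rational curves
$C_\al$ indexed by $\al \in R^+ \ssm \Z\Delta_P$.  The curve $C_\al$ has
degree $\alv$, and its $T$-fixed points are $1.P$ and $s_\al.P$
\cite[\S 12.1]{Kumar}.

As in \cite{MM}, a {\em rational curve\/} in $X$ is a morphism from a
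connected nodal projective curve of arithmetic genus zero to some
$X(z)$.  A translate of $C_\si$, for $\si \in \Delta\ssm\Delta_P$, can
be attached to any point of such a curve.  Hence $\Gamma_d(\Omega)$ does
not change if curves of degree at most $d$ are allowed.  For $0 \leq d
\in \Z\Delta^\vee$ set
\[
E_d = \{ s_{\al_1} \cdots s_{\al_k} \mid k \geq 0,\ \al_j \in R^+,\
\al_1^\vee + \dots + \al_k^\vee \leq d \} \subset W \,.
\]
The next two lemmas use a standard degeneration argument, found in
\cite{FW, BM, MM}.

\begin{lemma}\label{lem:fixed}
  Let $\Omega \subset X$ be closed and $T$-stable.  The $T$-fixed points
  of $\Gamma_d(\Omega)$ are the points $ux.P$ for which $u.P \in \Omega$
  and $x \in E_e$ for some effective lift $e \in \Z\Delta^\vee$ of $d$.
\end{lemma}
\begin{proof}
  Such a point is joined to $u.P$ by a chain of translates of curves
  $C_\al$ of total degree at most $d$.  Conversely, let $v.P \in
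  \Gamma_d(\Omega) \ssm \Omega$.  For some $z$ there is a two-pointed
  stable map to $X(z)$ of genus zero and degree $d$ that sends the
  marked points to $\Omega$ and to $v.P$.  These maps form a projective
  scheme \cite[Thm.~1]{FP} with a $T$-action, so Borel's theorem gives
  one that is fixed by $T$.  Its image is a connected union of
  $T$-stable curves containing $v.P$ and a $T$-fixed point $u.P \in
  \Omega$.  A shortest chain of components from $u.P$ to $v.P$ provides
  $x$.
\end{proof}

\begin{lemma}\label{lem:ideal}
  If $x \in E_d$ and $y \leq x$, then $y \in E_d$.
\end{lemma}
\begin{proof}
  Choose $X(z) \subset G/B$ containing a rational curve of degree at
  most $d$ from $1.B$ to $x.B$.  The set of points that can be reached
  from $1.B$ by such curves inside $X(z)$ is $B$-stable, and it is
  closed because spaces of stable maps are projective.  It therefore
  contains $y.B$, and Lemma~\ref{lem:fixed} applies.
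\end{proof}

\section{Signed Weyl group elements}\label{sec:signed}

To treat $X(w)$ and $Y(w)$ together, we use a formal substitute for the
longest element.  Let $\Wh = \{\pm 1\} \times W = W \sqcup (-W)$, where
$-1$ acts on $\R\Delta$ by negation.  For $u,v \in W$ set $\ell(-u) =
-\ell(u)$, and declare that $-u \leq -v$ if and only if $u \geq v$.
Elements of opposite signs are incomparable.  For $w \in \Wh$ let $I(w)
= \{ \al \in R^+ \mid w\al < 0 \}$.  A product in $W$ is {\em reduced\/}
if its length is the sum of the lengths of the factors.  The following
hold for $w \in \Wh$, $x \in W$, and $\al \in R^+$.\smallskip

\noin(B1) We have $w s_\al < w$ if and only if $w\al < 0$.\smallskip

\noin(B2) We have $\ell(wx) \geq \ell(w) - \ell(x)$, with equality if
and only if $I(x^{-1}) \subset I(w)$.\smallskip

\noin(B3) There exists $y \leq x$ such that $\ell(wy) = \ell(w) -
\ell(y)$ and $wy \leq ux$ for all $u \geq w$.\smallskip

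For either sign of $w$, (B1) and (B2) are standard facts about Coxeter
groups \cite{BB}.  For (B3), the lifting property shows that the map $u
\mapsto \min(u, u s_\si)$ preserves order for each $\si \in \Delta$.
Apply these maps to $w$ along a reduced word for $x$, and let $y$ be the
product of the letters that act non-trivially.  When $w \in -W$, the
element $-wy$ is the Hecke product $(-w) \cdot x$ of \cite[\S 3]{BM}.

For $w \in \Wh$ and $0 \leq d \in \Z\Delta^\vee$ define
\[
N_d(w) = \{ ux \mid u \geq w,\ x \in E_d \} \subset \Wh \,.
\]
If $X = G/B$ and $w \in W$, then by Lemma~\ref{lem:fixed} the sets
$N_d(w)$ and $-N_d(-w)$ index the $T$-fixed points of $\Gamma_d(Y(w))$
and $\Gamma_d(X(w))$.  Clearly $w' \leq w$ implies $N_d(w) \subset
N_d(w')$.

\begin{lemma}\label{lem:upper}
  The set $N_d(w)$ is closed upwards in the Bruhat order.  If $\al \in
  R^+$ and $\alv \leq d$, then $N_{d-\alv}(w s_\al) \subset N_d(w)$.
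\end{lemma}
\begin{proof}
  Let $v \geq ux$ with $u \geq w$ and $x \in E_d$.  Property (B3),
  applied to $-v$ and $x^{-1}$, gives $y \leq x^{-1}$ with $vy \geq u$.
  Since $y^{-1} \in E_d$ by Lemma~\ref{lem:ideal}, we get $v = (vy)
  y^{-1} \in N_d(w)$.  In particular, every $v \geq w s_\al$ lies in
  $N_{\alv}(w)$, which implies the second claim.
\end{proof}

\section{Combinatorial construction of $w(-d)$}\label{sec:comb}

All degrees in this section are elements of $\Z\Delta^\vee$.

\subsection{Quantum roots}

Let $\al \in R^+ \ssm \Delta$.  Since $\pair{\al}{\alv} > 0$, we can
choose $\si \in \Delta$ with $\pair{\si}{\alv} > 0$.  We then have
\begin{equation}\label{eqn:lower}
  \al' := s_\si \al \in R^+ \,, \qquad
  s_\al = s_\si s_{\al'} s_\si \,, \qquad
  {\al'}^\vee = \alv - \pair{\si}{\alv}\,\siv \,.
\end{equation}
An effective degree that pairs positively with $\si$ has $\siv$ in its
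support.  Thus
\begin{equation}\label{eqn:drop}
  e \leq \alv \text{ and } \pair{\si}{e} \leq 0
  \ \implies \ e \leq \alv - \siv \,.
\end{equation}
Induction using (\ref{eqn:lower}) gives $\ell(s_\al) \leq 2|\alv| - 1$
for all $\al \in R^+$.  The root $\al$ is called {\em quantum\/} if
equality holds.  In finite type these are the cosmall roots of
\cite{BM}.  They have been classified in general by H\'ebert and
Philippe \cite{HP}, but we only need the following elementary
properties.  For (a) and (b) compare \cite[\S 2]{HP}, and for the affine
case of (c) see \cite{MM}.

\begin{lemma}\label{lem:quantum}
  Let $\al$ be a quantum root.\smallskip

  \noin{\rm(a)} If $\al \notin \Delta$ and $\si,\al'$ are as in
  {\rm(\ref{eqn:lower})}, then $\pair{\si}{\alv} = 1$, the root $\al'$
  is quantum, and $I(s_\al) = \{\si, \al-\si\} \cup s_\si
  I(s_{\al'})$.\smallskip

  \noin{\rm(b)} We have $\pair{\ga}{\alv} = 1$ for all $\ga \in I(s_\al)
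  \ssm \{\al\}$.\smallskip

  \noin{\rm(c)} The degree $\alv$ is subcritical.
\end{lemma}
\begin{proof}
  The inequalities $\ell(s_\al) \leq \ell(s_{\al'}) + 2 \leq
  2|{\al'}^\vee| + 1 \leq 2|\alv| - 1$ must be equalities.  Hence
  $\pair{\si}{\alv} = 1$, $\al'$ is quantum, and $s_\si s_{\al'} s_\si$
  is reduced.  Since $s_\si s_{\al'} \si = -s_\al \si = \al - \si$, this
  proves (a).  Parts (b) and (c) are clear for simple roots.  In general
  (b) follows by induction from (a), and (c) follows by induction from
  (a), (\ref{eqn:subcrit}), and (\ref{eqn:drop}).
\end{proof}

\subsection{Steepest roots}

The set $A(w,d)$ and its steepest roots are defined for $w \in \Wh$
exactly as in the introduction.  This set is finite.

\begin{defn}
  Let $w \in \Wh$ and $d \geq 0$.  The pair $(w,d)$ is {\em
    admissible\/} if $w \in W$ or $d$ is subcritical.  A root $\al \in
  R^+$ is a {\em step\/} at $w$ if
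  \[
  \ell(w s_\al) = \ell(w) + 1 - 2|\alv| \,.
  \]
\end{defn}

If $(w,d)$ is admissible, then so is $(wx,e)$ for all $x \in W$ and $0
\leq e \leq d$.  By (B2) we always have $\ell(w s_\al) \geq \ell(w) + 1
- 2|\alv|$, and $\al$ is a step at $w$ if and only if $\al$ is quantum
and $I(s_\al) \subset I(w)$.  For $w \in W$ the steps are the downward
edges from $w$ in the quantum Bruhat graph.

\begin{lemma}\label{lem:two}
  Let $\be$ be a step at $w$ and $\ga$ a step at $w s_\be$, and assume
  that $(w,\bev+\gav)$ is admissible.  Then at least one of the
  following holds.\smallskip

  \noin{\rm(i)} We have $\pair{\ga}{\bev} = 0$, $\ga$ is a step at $w$,
  and $\be$ is a step at $w s_\ga$.\smallskip

  \noin{\rm(ii)} We have $w\be < w s_\be \ga$.\smallskip

  \noin{\rm(iii)} There is a step $\eta$ at $w$ such that
  \[
  \eta^\vee = \bev+\gav \,, \qquad w\eta \leq w s_\be \ga < w\be \,,
  \qquad w s_\eta < w s_\be s_\ga \,.
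  \]
\end{lemma}
\begin{proof}
  Set $v = w s_\be s_\ga$, $p = -\pair{\ga}{\bev}$, and $q =
  -\pair{\be}{\gav}$.  Since $\ell(v) = \ell(w) - \ell(s_\be) -
  \ell(s_\ga)$, the product $s_\be s_\ga$ is reduced by (B2).  Therefore
  both $s_\be\ga = \ga + p\be$ and $s_\ga\be = \be + q\ga$ are positive.
  The integers $p$ and $q$ have the same sign.  They cannot be negative,
  as this would give $\ga > \be > \ga$.  If $p = q = 0$, then $v = w
  s_\ga s_\be$, and (i) follows by comparing lengths.

  Assume that $p,q > 0$.  By (R2) the vector
  \[
  \zeta = w s_\be(\be+\ga) = w s_\be\ga - w\be
  \]
  is a real or imaginary root.  If $\zeta > 0$ then (ii) holds, so
  assume that $\zeta < 0$.

  We claim that $p = 1$ or $q = 1$.  If $w \in W$, then $\theta =
  \be+\ga$ is real by (R3).  Since $\pair{\be}{\theta^\vee} +
  \pair{\ga}{\theta^\vee} = 2$, it follows from (R1) that
  $\pair{\theta}{\bev} = 2-p$ or $\pair{\theta}{\gav} = 2-q$ is
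  positive.  If $w \notin W$, then $\bev+\gav$ is a real coroot by (R2)
  and admissibility, and the dual argument applies.

  If $q = 1$, set $\eta = s_\be\ga$.  Then $\eta^\vee = \bev+\gav$ and
  $w s_\eta = v s_\be$.  Since $v\be = \zeta < 0$, we have $w s_\eta <
  v$.

  If $p = 1$, set $\eta = s_\ga\be = \be + q\ga$.  Then $\eta^\vee =
  \bev+\gav$ and $\zeta = w\ga$, so $w\eta = w s_\be\ga + (q-1)\zeta
  \leq w s_\be\ga$.  The root $\kappa = s_\ga s_\be\ga = \be + (q-1)\ga$
  is positive, with $w s_\eta = v s_\kappa$ and $v\kappa = \zeta < 0$.
  Again $w s_\eta < v$.

  In both cases $\ell(w s_\eta) \leq \ell(v) - 1 = \ell(w) + 1 -
  2|\eta^\vee|$.  Thus $\eta$ is a step at $w$ and (iii) holds.
\end{proof}

For $w = -1$ and $W$ finite, the equivalence of (a) and (b) below is the
length criterion for cosmall roots from \cite[\S 6]{BM}.

\begin{prop}\label{prop:steep}
  Let $\al \in I(w)$ and assume that $(w,\alv)$ is admissible.  These
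  conditions are equivalent.\smallskip

  \noin{\rm(a)} The root $\al$ is steepest for $(w,\alv)$.\smallskip

  \noin{\rm(b)} The root $\al$ is a step at $w$.\smallskip

  \noin{\rm(c)} We have $w\al \leq w\ga$ for all $\ga \in R^+$ with
  $\gav \leq \alv$.\smallskip

  \noin In particular, every steepest root for an admissible pair
  $(w,d)$ is a step at $w$.
\end{prop}
\begin{proof}
  The implication (c) $\Rightarrow$ (a) is trivial, and all three
  conditions hold if $\al$ is simple.  We use induction on $|\alv|$,
  with $\si$ and $\al'$ as in (\ref{eqn:lower}).

  Assume (a).  The difference $\al-\al'$ is a positive multiple of
  $\si$, so $w\si > 0$ would imply $w\al' < w\al$.  Hence $w\si < 0$,
  and $\si$ is a step at $w$.  Since $w s_\si \al' = w\al$, there is a
  steepest root $\ga$ for $(w s_\si, \alv-\siv)$ with $w s_\si\ga \leq
  w\al$.  By induction $\ga$ is a step at $w s_\si$.  Apply
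  Lemma~\ref{lem:two} to $\si$ and $\ga$.  Case (i) gives $w\ga \leq
  w\al$ with $\gav < \alv$, and case (ii) gives $w\si < w\al$.  Both
  contradict (a).  In case (iii) we obtain a step $\eta$ at $w$ with
  $\eta^\vee \leq \alv$ and $w\eta \leq w\al$.  Then $\eta = \al$, which
  proves (b).

  Assume (b).  By Lemma~\ref{lem:quantum}(a) we have $w\si < 0$ and
  $w(\al-\si) < 0$, and $\al'$ is a step at $w s_\si$ with ${\al'}^\vee
  = \alv-\siv$.  The induction hypothesis gives
  \begin{equation}\label{eqn:ind}
    w\al \leq w s_\si\be \quad \text{for all $\be \in R^+$ with $\bev
      \leq \alv-\siv$.}
  \end{equation}
  Let $\ga \in R^+$ satisfy $\gav \leq \alv$.  We know that $w\al <
  w\si$, so assume $\ga \neq \si$.  If $\pair{\si}{\gav} > 0$, then
  (\ref{eqn:ind}) applies to $\be = s_\si\ga$ and gives $w\al \leq
  w\ga$.  Otherwise it applies to $\be = \ga$ by (\ref{eqn:drop}), and
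  gives $w\al \leq w\ga - \pair{\ga}{\siv}\, w\si \leq w\ga$.  This
  proves (c).
\end{proof}

For finite Weyl groups, factorizations of the following kind are studied
in \cite{MV, Sadhukhan}.

\begin{cor}\label{cor:factor}
  Each $x \in E_d$ is a reduced product $s_{\al_1} \cdots s_{\al_k}$
  where the roots $\al_j$ are quantum and $\sum \al_j^\vee \leq d$.
\end{cor}
\begin{proof}
  We use induction on $|d|$.  Say that $x$ {\em splits\/} if $x = x_1
  x_2$ with $x_i \in E_{d_i}$, $d_i > 0$, and $d_1 + d_2 \leq d$.  The
  deletion property then writes $x$ as a reduced product $y_1 y_2$ with
  $y_i \leq x_i$.  Since $y_i \in E_{d_i}$ by Lemma~\ref{lem:ideal}, the
  result follows by induction.  It remains to show that $s_\al$ splits
  if $\alv \leq d$ and $\al$ is not quantum.

  By Proposition~\ref{prop:steep}, $\al$ is not steepest for
  $(s_\al,\alv)$.  Choose a steepest root $\be$ with $s_\al\be < -\al$.
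  Then $\be$ is quantum, $\be \neq \al$, and $n = \pair{\be}{\alv} \geq
  2$.  The positive root $\be' = -s_\al\be$ also satisfies
  $\pair{\be'}{\alv} = n$.  If $s_\ga\al > 0$ for some $\ga \in
  \{\be,\be'\}$, then the factorization $s_\al = s_\ga s_{s_\ga\al}
  s_\ga$ has degree $\alv - (n-2)\gav$, so $s_\al$ splits.

  Otherwise $\al \in I(s_\be) \cap I(s_{\be'})$.
  Lemma~\ref{lem:quantum}(b) gives $\pair{\al}{\bev} = 1$, so
  ${\be'}^\vee = \alv - \bev$.  We also have $s_\al s_{\be'} <
  s_{\be'}$, so $s_\al s_{\be'} \in E_{\alv-\bev}$ by
  Lemma~\ref{lem:ideal}.  Thus $s_\al = s_\be (s_\al s_{\be'})$ splits.
\end{proof}

Fix a linear function $h : \R\Delta \to \R$ whose values on the simple
roots are positive and linearly independent over $\mathbb Q$.  The next
lemma says that, if we pass over a steeper step, then the remaining
degree still allows a root that is steeper than the one we took.

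\begin{lemma}\label{lem:exchange}
  Let $(w,d)$ be admissible, and let $\al,\be \in A(w,d)$ be steps at
  $w$ with $h(w\al) < h(w\be)$.  Then some $\ga \in A(w s_\be, d-\bev)$
  satisfies $h(w s_\be\ga) < h(w\be)$.
\end{lemma}
\begin{proof}
  Let $J \subset \Delta$ be the support of $\alv$.  The sum of the
  simple coroots along a cycle in the Dynkin diagram is antidominant.
  Since $\alv$ is subcritical, the diagram of $J$ has no cycles.  We can
  therefore choose numbers $c_\si > 0$ such that $c_\si
  \pair{\si}{\tau^\vee} = c_\tau \pair{\tau}{\siv}$ for all $\si,\tau
  \in J$.  Define a linear map $\nu : \R J^\vee \to \R J$ by $\nu(\siv)
  = c_\si \si$.  The form $\pair{\nu e}{f}$ on $\R J^\vee$ is symmetric,
  and $\nu$ commutes with $s_\si$ for $\si \in J$.  Set $Q(f) =
  \frac{1}{2}\pair{\nu f}{f}$.  By (\ref{eqn:lower}), each positive real
  coroot $\gav \leq \alv$ is obtained from an element of $J^\vee$ by
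  applying these reflections.  It follows that $Q(\gav) > 0$ and
  $\nu(\gav) = Q(\gav)\,\ga$.

  Let $0 \leq f \leq \alv$ and $t > 0$, and let $\psi : \R\Delta \to \R$
  be linear.  We claim that
  \begin{equation}\label{eqn:quad}
    \psi(\ga) \leq t \text{ for all $\ga \in R^+$ with $\gav \leq f$}
    \ \implies \ \psi(\nu f) \leq t\,Q(f) \,.
  \end{equation}
  Write $f = \sum \ga_j^\vee$ as a sum of as few positive real coroots
  as possible.  If $\pair{\ga_i}{\ga_j^\vee} < 0$, then $\ga_i^\vee +
  \ga_j^\vee$ is a coroot by (R2), and it is real because $f$ is
  subcritical.  This contradicts minimality.  Hence all these pairings
  are non-negative, and
  \[
  \psi(\nu f) = \sum Q(\ga_j^\vee)\,\psi(\ga_j) \leq t \sum
  Q(\ga_j^\vee) \leq t\,Q(f) \,.
  \]

  Now set $\phi = -h \circ w$ and $t = \phi(\be) > 0$.  Let $m$ be the
  coefficientwise minimum of $\alv$ and $\bev$, and set $e = \alv - m$.
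  Since $m \leq \bev$, Proposition~\ref{prop:steep}(c) and
  (\ref{eqn:quad}) give
  \[
  \phi(\nu m) \leq t\,Q(m) \,.
  \]
  Suppose the lemma fails.  Since $e \leq d - \bev$, we then have
  $\phi(s_\be\ga) \leq t$ for all $\ga \in R^+$ with $\gav \leq e$.
  Applying (\ref{eqn:quad}) to $\psi = \phi \circ s_\be$, we obtain
  \[
  \phi(\nu e) \leq t\,Q(e) + t\,\pair{\nu e}{\bev}
  \leq t\,Q(e) + t\,\pair{\nu e}{m} \,.
  \]
  The second inequality holds because $e$ and $\bev - m$ are effective
  with disjoint supports.  Adding the two estimates gives
  $Q(\alv)\,\phi(\al) = \phi(\nu\alv) \leq t\,Q(\alv)$.  This
  contradicts the assumption $\phi(\al) > t$.
\end{proof}

\subsection{Greedy paths}

A {\em path\/} from $w \in \Wh$ is a sequence $(\al_1,\dots,\al_k)$ such
that each $\al_j$ is a step at $u_{j-1}$, where $u_j = w s_{\al_1}
\cdots s_{\al_j}$.  Its {\em end\/} is $u_k$, its {\em degree\/} is $e =
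\sum \al_j^\vee$, and its {\em weights\/} are the negative roots $\mu_j
= u_{j-1}\al_j$.  The path is {\em sorted\/} if $h(\mu_1) \leq \dots
\leq h(\mu_k)$.  It is {\em $d$-complete\/} if $e \leq d$ and $A(u_k,
d-e) = \emptyset$.

\begin{defn}
  The {\em greedy path\/} of an admissible pair $(w,d)$ is empty if
  $A(w,d) = \emptyset$.  Otherwise it consists of the root $\al \in
  A(w,d)$ that minimizes $h(w\al)$, followed by the greedy path of $(w
  s_\al, d-\alv)$.  Its end is denoted by $w(-d)$.
\end{defn}

The root $\al$ in this definition is steepest.  The greedy path is
therefore a $d$-complete path by Proposition~\ref{prop:steep}.

\begin{lemma}\label{lem:dominate}
  Let $(w,d)$ be admissible, and let $\mu_j$ be a weight of a path from
  $w$ of degree at most $d$.  Then some step $\eta \in A(w,d)$ at $w$
  satisfies $w\eta \leq \mu_j$.
\end{lemma}
\begin{proof}
  Let $\be$ be the first root of the path.  If $j = 1$, take $\eta =
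  \be$.  Otherwise induction on $j$ gives a step $\ga$ at $w s_\be$ with
  $\gav \leq d - \bev$ and $w s_\be\ga \leq \mu_j$.  In the three cases
  of Lemma~\ref{lem:two} we can take $\ga$, $\be$, and $\eta$,
  respectively.
\end{proof}

\begin{prop}\label{prop:sorted}
  The greedy path of an admissible pair $(w,d)$ is the unique sorted
  $d$-complete path from $w$.
\end{prop}
\begin{proof}
  The greedy path is sorted by Lemma~\ref{lem:dominate}.  Let
  $(\al_1,\dots,\al_k)$ be any sorted $d$-complete path.  We show that
  it is greedy by induction on $k$, the case $k = 0$ being immediate.
  The path $(\al_2,\dots,\al_k)$ is greedy for $(u_1, d-\al_1^\vee)$.
  If $\al_1$ does not minimize $h \circ w$ on $A(w,d)$, then
  Lemma~\ref{lem:exchange} gives $\ga \in A(u_1, d-\al_1^\vee)$ with
  $h(u_1\ga) < h(\mu_1)$.  This forces $k \geq 2$ and $h(\mu_2) <
  h(\mu_1)$, a contradiction.
\end{proof}

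\begin{thm}\label{thm:comb}
  Let $(w,d)$ be admissible.\smallskip

  \noin{\rm(a)} We have $N_d(w) = \{ v \in \Wh \mid v \geq w(-d) \}$.
  In particular, $w(-d)$ does not depend on $h$.\smallskip

  \noin{\rm(b)} For every steepest root $\be$ for $(w,d)$ we have
  $N_d(w) = N_{d-\bev}(w s_\be)$.
\end{thm}
\begin{proof}
  Let $v \in N_d(w)$ with $v \not\geq w$.  Call a step $\be \in A(w,d)$
  at $w$ {\em good\/} if $v \in N_{d-\bev}(w s_\be)$.  We first show
  that a good step exists.  By (B3) and Lemma~\ref{lem:ideal} there is
  $y \in E_d$ with $wy \leq v$ and $\ell(wy) = \ell(w) - \ell(y)$.
  Since $y \neq 1$, Corollary~\ref{cor:factor} gives a reduced product
  $y = s_\be y'$ where $\be$ is quantum and $y' \in E_{d-\bev}$.  Then
  $I(s_\be) \subset I(y^{-1}) \subset I(w)$, so $\be$ is a step at $w$.
  It is good by Lemma~\ref{lem:upper}.  In particular, (a) holds if
  $A(w,d)$ is empty.

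  We prove (a) in general by induction on $|d|$.  Let $\al$ be the first
  root of the greedy path.  It suffices to show that $N_d(w) \subset
  N_{d-\alv}(w s_\al)$, as Lemma~\ref{lem:upper} gives the opposite
  inclusion.  Elements $v \geq w$ belong to the right side because $w >
  w s_\al$.  For any other $v \in N_d(w)$, choose the good step $\be$
  that minimizes $h(w\be)$, and suppose that $\be \neq \al$.

  By Lemma~\ref{lem:exchange}, the greedy path of $(w s_\be, d-\bev)$
  starts with a root $\ga$ such that $h(w s_\be\ga) < h(w\be)$.  Set $d'
  = d - \bev - \gav$.  The induction hypothesis gives $v \in N_{d'}(w
  s_\be s_\ga)$.  Apply Lemma~\ref{lem:two}; case (ii) is excluded.  In
  case (i) we have $v \in N_{d'}(w s_\ga s_\be) \subset N_{d-\gav}(w
  s_\ga)$, so $\ga$ is good and $h(w\ga) < h(w\be)$.  In case (iii) we
  have $v \in N_{d'}(w s_\eta)$, so $\eta$ is good and $h(w\eta) <
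  h(w\be)$.  Both contradict the choice of $\be$.  Hence $\al$ is good,
  and (a) follows.

  Now let $\be$ be any steepest root for $(w,d)$, and let
  $(\ga_1,\dots,\ga_k)$ be the greedy path of $(w s_\be, d-\bev)$.  Then
  $(\be,\ga_1,\dots,\ga_k)$ is a $d$-complete path from $w$, which we
  sort by moving $\be$ to the right.  Suppose we have reached a path
  $(\ga_1,\dots,\ga_{j-1},\be,\ga_j,\dots,\ga_k)$ with the same end, in
  which every root has its original weight.  Suppose also that the
  weight $\mu$ of $\ga_j$ satisfies $h(\mu) < h(w\be)$.  Apply
  Lemma~\ref{lem:two} to the consecutive steps $\be$ and $\ga_j$.  Case
  (ii) is again excluded.  In case (iii) the path
  $(\ga_1,\dots,\ga_{j-1},\eta)$ has degree at most $d$, and its last
  weight is less than $w\be$ in the order on roots.  By
  Lemma~\ref{lem:dominate} this contradicts that $\be$ is steepest.  So
  case (i) holds, and we can interchange $\be$ and $\ga_j$ without
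  changing their weights or the end of the path.

  This process produces a sorted $d$-complete path, which is greedy by
  Proposition~\ref{prop:sorted}.  The greedy paths of $(w,d)$ and $(w
  s_\be, d-\bev)$ therefore have the same end, and (b) follows from (a).
\end{proof}

\section{Curve neighborhoods}\label{sec:nbhd}

\subsection{The main theorem}

We return to an arbitrary flag variety $X = G/P$.

\begin{proof}[Proof of Theorem~1]
  For any $u \in W$, the $T$-fixed points of $Y(u)$ are the points $v.P$
  with $v \geq u$.  Since $\Gamma_d(Y(u))$ is $B^\op$-stable,
  Lemma~\ref{lem:fixed} gives
  \[
  \Gamma_d(Y(u)) = \bigcup_e \bigcup_{v \in N_e(u)} B^\op v.P \,,
  \]
  where $e \in \Z\Delta^\vee$ runs over the effective lifts of $d$.  The
  sets $N_e(u)$ grow with $e$, so we may restrict to lifts whose
  coefficients on $\Delta_P^\vee$ are sufficiently large.

  For such lifts we have $A(w,e) = A(w,d)$, since $I(w)$ is finite.  The
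  pair $(w,e)$ is admissible because $w \in W$.  If $A(w,d)$ is empty,
  then Theorem~\ref{thm:comb}(a) gives $\Gamma_d(Y(w)) = Y(w)$.  If
  $\al$ is a steepest root, then Theorem~\ref{thm:comb}(b) gives $N_e(w)
  = N_{e-\alv}(w s_\al)$ for all large lifts $e$, hence $\Gamma_d(Y(w))
  = \Gamma_{d-\alv}(Y(w s_\al))$.  Since $\ell(w s_\al) < \ell(w)$, the
  recursion ends with a Schubert variety.
\end{proof}

For $d \in H_2(X)$ we let $w(-d)$ denote the minimal coset
representative with $\Gamma_d(Y(w)) = Y(w(-d))$.  When $P = B$ this
agrees with Section~\ref{sec:comb}.

\begin{example}\label{ex:A3}
  Let $X = G/B$ have type $A_3^{(1)}$, with simple roots
  $\si_0,\si_1,\si_2,\si_3$ in cyclic order, and let $d = \sum
  \si_i^\vee$.  Set $\be = \si_1+\si_2$, $\ga = \si_3+\si_0$, and $w =
  s_\be s_\ga$.  The set $A(w,d)$ has five elements:
  \[
  \begin{array}{c|ccccc}
    \al & \si_0 & \si_3 & \ga & \ga+\si_1 & \ga+\si_2 \\ \hline
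    -w\al & \be+\si_3 & \be+\si_0 & 2\be+\ga & \si_2 & \si_1
  \end{array}
  \]
  The only steepest root is $\ga$, and the greedy path is $(\ga,\be)$.
  Thus $\Gamma_d(Y(w)) = X$.

  A maximal root $\al$ of $d$ has $d - \alv = \si_i^\vee$ for some $i$.
  The analogue of (\ref{eqn:bm}) for $Y(w)$, with decreasing Hecke
  products, would reach the identity only if $w^{-1} \leq s_\al
  s_{\si_i}$.  This is false for every $i$.  Indeed, if $\si_i+\si_j \in
  \{\be,\ga\}$, then $s_{\si_i} s_{\si_j}$ lies below $w^{-1}$ but not
  below $s_\al s_{\si_i}$.
\end{example}

\subsection{Finite dimensional Schubert varieties}

\begin{proof}[Proof of Theorem~2(a)]
  If $v.P \in \Gamma_d(X(w))$, then $X(w)$ meets $\Gamma_d(Y(v)) =
  Y(v(-d))$.  The intersection contains a $T$-fixed point, so $v(-d) W_P
  \leq w W_P$.  Conversely, if this inequality holds, then the recursion
  of Theorem~1 gives a chain of degree at most $d$ from $v.P$ to
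  $v(-d).P \in X(w)$.  The inequality persists when $v$ decreases, since
  $\Gamma_d(Y(v))$ then increases.  The result follows because
  $\Gamma_d(X(w))$ is $B$-stable.
\end{proof}

On $G/B$ the cells of a curve neighborhood can be listed without
repetition.

\begin{cor}\label{cor:cells}
  Let $X = G/B$.  The Schubert cells of $\Gamma_d(X(w))$ correspond
  bijectively to the sorted $d$-complete paths in $W$ that end at an
  element $u \leq w$, where a path from $v$ corresponds to $B v.B$.  In
  particular, the cells of $\Gamma_d(X(1))$ are indexed without
  repetition by the reduced products $s_{\ga_1} \cdots s_{\ga_k}$ such
  that the roots $\ga_j$ are quantum, $\sum \ga_j^\vee \leq d$, and
  \[
  h(\ga_1) \leq h(s_{\ga_1}\ga_2) \leq \dots \leq
  h(s_{\ga_1} \cdots s_{\ga_{k-1}}\ga_k) \,.
  \]
\end{cor}
\begin{proof}
  The first claim combines Theorem~2(a) with
  Proposition~\ref{prop:sorted}.  For the second, note that every path
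  of degree at most $d$ that ends at $1$ is $d$-complete, and read the
  path backwards.
\end{proof}

\section{Criteria for irreducibility}\label{sec:criteria}

\subsection{Subcritical degrees}

The following statement is Theorem~2(b).

\begin{thm}\label{thm:irred}
  Let $X = G/B$ and $d \geq 0$.  These conditions are
  equivalent.\smallskip

  \noin{\rm(a)} The degree $d$ is subcritical.\smallskip

  \noin{\rm(b)} We have $\Gamma_e(X(w)) = \Gamma_{e-\alv}(X(w \cdot
  s_\al))$ whenever $w \in W$, $0 < e \leq d$, and $\al \in R^+$ is a
  maximal root of $e$.\smallskip

  \noin{\rm(c)} The variety $\Gamma_e(X(1))$ is irreducible for all $0
  \leq e \leq d$.
\end{thm}
\begin{proof}
  Assume (a).  Then $(-1,e)$ is admissible, and its steepest roots are
  the maximal roots of $e$.  Theorem~\ref{thm:comb}(b) gives $E_e =
  [1,s_\al]\,E_{e-\alv}$, where brackets denote Bruhat intervals.  The
  Hecke product satisfies $[1,w]\,[1,s_\al] = [1, w \cdot s_\al]$, so
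  \begin{equation}\label{eqn:hecke}
    [1,w]\,E_e = [1, w \cdot s_\al]\,E_{e-\alv} \,.
  \end{equation}
  By Lemma~\ref{lem:fixed} this proves (b).  Iterating (b) gives (c).

  Assume that (a) fails, and let $e \leq d$ be a minimal positive
  imaginary coroot.  Choose a quantum root $\be$ with $\bev \leq e$ and
  $|\bev|$ as large as possible.  Since $e$ is antidominant, we have
  $\pair{\be}{e-\bev} < 0$.  Hence some $\si \in \Delta$ satisfies $\siv
  \leq e - \bev$ and $\pair{\be}{\siv} < 0$.  Then $s_\be\si > \be$, so
  $s_\be s_\si$ is reduced.  Thus $\be$ is a step at $-1$ and $\si$ is a
  step at $-s_\be$.

  If $\bev+\siv < e$, then this degree is subcritical and
  Lemma~\ref{lem:two} applies.  Cases (i) and (ii) are ruled out by
  $\pair{\be}{\siv} < 0$ and $s_\be\si > \be$, and case (iii)
  contradicts the choice of $\be$.  Therefore $e = \bev+\siv$, and
  $s_\be s_\si$ and $s_\si s_\be$ are distinct elements of $E_e$ of
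  length $2|e|-2$.  Any element $s_{\al_1} \cdots s_{\al_k}$ of $E_e$
  has length at most $\sum (2|\al_j^\vee| - 1) \leq 2|e| - 2$, because
  $e$ is not a real coroot.  We have found two components of
  $\Gamma_e(X(1))$, so (c) fails.
\end{proof}

\begin{remark}
  Let $G$ have finite type and let $P$ be arbitrary.  A maximal root
  $\al$ of $0 < d \in H_2(G/P)$ is a maximal root of every sufficiently
  large lift $e$ of $d$, and all lifts are subcritical.
  Lemma~\ref{lem:fixed} and (\ref{eqn:hecke}) therefore give
  (\ref{eqn:bm}) on $G/P$, which is the main theorem of \cite{BM}.
\end{remark}

\subsection{Dimensions of components}

Let $X = G/B$ be simply laced, so that the Dynkin diagram is a simple
graph $D$ with $n$ vertices, and set $d = \sum_{\si \in \Delta} \siv$.
Let $\tau(D)$ be the least number of parts in a partition of $\Delta$
into subsets that induce trees in $D$.

\begin{prop}\label{prop:dim}
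  We have $\dim \Gamma_d(X(1)) = 2n - \tau(D)$.  Computing this
  dimension from $D$ is NP-hard.
\end{prop}
\begin{proof}
  A root $\al \in R^+$ with $\alv \leq d$ has the form $\al_S =
  \sum_{\si \in S} \si$ for a connected subset $S \subset \Delta$.  The
  equation $\pair{\al}{\alv} = 2$ says that $S$ spans $|S|-1$ edges, so
  $S$ induces a tree.  Conversely, let $S$ induce a tree with a leaf
  $\si$, and set $S' = S \ssm \{\si\}$.  Inductively $\al_{S'}$ is a
  real root, and we have $s_\si \al_{S'} = \al_S = s_{\al_{S'}} \si$.
  Hence $\al_S$ is a real root and $s_{\al_S} = s_\si s_{\al_{S'}}
  s_\si$ is reduced.  This gives $\ell(s_{\al_S}) = 2|S|-1$.

  It follows that $E_d$ consists of the products $s_{\al_{S_1}} \cdots
  s_{\al_{S_k}}$ for disjoint induced trees $S_j$.  These products are
  reduced because the factors have disjoint supports.  The largest
  length is thus $2n - \tau(D)$.

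  For the second claim we use a classical observation about plane graphs
  (cf.\ \cite{Stein}).  Let $D$ be the dual of a 3-connected cubic plane
  graph $D^*$.  The cycles of $D^*$ correspond to the partitions of the
  vertices of $D$ into two connected parts, and the length of a cycle is
  the number of edges between the parts.  By Euler's formula this number
  equals the number of vertices of $D^*$ exactly when both parts induce
  trees.  So $\tau(D) = 2$ if and only if $D^*$ is Hamiltonian, and
  deciding the latter is NP-complete \cite{GJT}.
\end{proof}

\begin{example}
  Let $D$ be the complete graph on $\{1,2,3,4\}$, with simple
  reflections $s_1,\dots,s_4$.  Then $\Gamma_d(X(1))$ has dimension $6$,
  and the elements of $E_d$ of length $6$ are the products $s_{\al_S}
  s_{\al_{S'}}$ for complementary pairs $S$ and $S'$.  Consider $x = s_1
  (s_2 s_3 s_2) s_4 \in E_d$.  If $x \leq s_{\al_S} s_{\al_{S'}}$, then
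  $2$ and $3$ lie in the same pair, because both $s_2 s_3$ and $s_3 s_2$
  are below $x$.  Now $s_1 s_2 \leq x$ forces $S = \{1,4\}$, while $s_2
  s_4 \leq x$ forces $S = \{2,3\}$.  Hence $X(x)$ is a component of
  dimension $5$, and $\Gamma_d(X(1))$ is not equidimensional.
\end{example}

\end{document}
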